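\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\BA}{\mathcal{BA}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}

\title{A short proof of the classification of threshold solutions for the
3D focusing cubic-quintic nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hamano, Kikuchi and Watanabe classified the radial solutions of the
three-dimensional focusing cubic-quintic nonlinear Schr\"odinger equation
that have the mass and the energy of a low-frequency ground state. We give a
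short proof of their theorem, including the construction of the two special
solutions. One inequality for a localized virial functional, at a fixed
radius, treats the blowup side and the scattering side together. The proof
uses no one-pass theorem, concentration-compactness, modulation equations or
approximate solutions, and it does not assume the theory below the threshold.
\end{abstract}

\section{Introduction}
We study radial solutions of the equation
\begin{equation}\label{nls}
i\p_t\psi+\Delta\psi+|\psi|^2\psi+|\psi|^4\psi=0
\qquad\text{in }\R\times\R^3.
\end{equation}
Each $\psi_0\in H^1(\R^3)$ determines a unique solution, continuous in $H^1$,
on a maximal interval $(-T^-_{\max},T^+_{\max})$; see
\cite[Chapter 4]{Caz} and \cite[Section 3]{TVZ}. The flow preserves radial
symmetry, as well as the mass and the energy
\[
\mathcal M(u):=\tfrac12\|u\|_{L^2}^2,\qquad
\mathcal E(u):=\tfrac12\|\nabla u\|_{L^2}^2-\tfrac14\|u\|_{L^4}^4
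-\tfrac16\|u\|_{L^6}^6 .
\]
A solution \emph{blows up} forward in time if $T^+_{\max}<\infty$. It
\emph{scatters} forward in time if $T^+_{\max}=\infty$ and
$e^{-it\Delta}\psi(t)$ converges in $H^1$ as $t\to\infty$. The backward
notions are defined in the same way.

The function $e^{i\omega t}Q(x)$ solves \eqref{nls} exactly when
\begin{equation}\label{sp}
-\Delta Q+\omega Q-|Q|^2Q-|Q|^4Q=0 .
\end{equation}
Define the action, the virial functional and the ground state level by
\begin{gather*}
\mathcal S_\omega:=\mathcal E+\omega\mathcal M,\qquad
\mathcal K(u):=\|\nabla u\|_{L^2}^2-\tfrac34\|u\|_{L^4}^4-\|u\|_{L^6}^6,\\
m_\omega:=\inf\{\mathcal S_\omega(u)\colon u\in H^1(\R^3)\setminus\{0\},\
\mathcal K(u)=0\}.
\end{gather*}
Let $U\in H^1(\R^3)$ be the positive radial solution of $-\Delta U+U=U^3$.
The following stationary facts form the setting of the problem. Part (i) is
in \cite[Chapter 2 and Appendix A]{AIKN}, and part (ii) is classical
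\cite{Kwong,Wei}.

\begin{theorem}[\cite{AIKN,Kwong,Wei}]\label{thm-gs}
{\rm (i)} For all small $\omega>0$, the value $m_\omega$ is attained by a
positive radial solution $Q_\omega\in C^2(\R^3)$ of \eqref{sp}. The set of
radial minimizers is
$\mathcal O(Q_\omega):=\{e^{i\theta}Q_\omega\colon\theta\in\R\}$. The
functions $Q_\omega$, $\nabla Q_\omega$, $\Delta Q_\omega$ decay
exponentially, and $\omega^{-1/2}Q_\omega(\cdot/\sqrt\omega)\to U$ in $H^1$
as $\omega\to0$.

{\rm (ii)} The operator $-\Delta+1-3U^2$ has no nonzero radial function in
its kernel.
\end{theorem}

For a single power, the dichotomy between scattering and blowup below the
ground state goes back to Kenig and Merle \cite{KM} in the energy-critical
case and to Holmer and Roudenko \cite{HR} for the cubic equation in $\R^3$.
Both use concentration-compactness. Dodson and Murphy \cite{DoM} later
derived the scattering result of \cite{HR} from a virial/Morawetz estimate
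and a scattering criterion of Tao \cite{Tao}. Xu and Zhao \cite{XZ} adapted
this method to a focusing quintic and defocusing cubic nonlinearity.

At the level of the ground state itself, Duyckaerts and Merle \cite{DM}
discovered two special solutions of the energy-critical equation and
classified the radial solutions. Their scheme was carried over to the cubic
equation by Duyckaerts and Roudenko \cite{DR}, to general powers by Campos,
Farah and Roudenko \cite{CFR}, and to a defocusing quintic perturbation by
Ardila and Murphy \cite{AM}. It rests on precompactness of non-scattering
orbits and on modulation analysis, and it remains the standard approach; see
\cite{BCMS} for a recent radial example.

Equation \eqref{nls} was treated by Hamano, Kikuchi and Watanabe \cite{HKW}.
In their notation, let
\[
\BA_\omega:=\{u\in H^1_{\rm rad}(\R^3)\colon
\mathcal S_\omega(u)=m_\omega,\ \mathcal M(u)=\mathcal M(Q_\omega)\},
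\]
and let $\BA_{\omega,+}$, $\BA_{\omega,0}$, $\BA_{\omega,-}$ be the subsets
on which $\mathcal K$ is positive, zero and negative, respectively. The
purpose of this paper is to give a simpler proof of their two theorems.

\begin{theorem}[{\cite[Theorem 1.2]{HKW}}]\label{main-sp}
There is $\omega_*>0$ such that, for each $\omega\in(0,\omega_*)$, equation
\eqref{nls} has radial solutions $Q_\omega^\pm$ with values in
$\BA_{\omega,\pm}$ and with the following properties.
\begin{enumerate}
\item[{\rm (i)}] Both are defined on $[0,\infty)$, and for some
$C_\omega,e_\omega>0$,
\[
\operatorname{dist}_{H^1}(Q^\pm_\omega(t),\mathcal O(Q_\omega))
\le C_\omega e^{-e_\omega t}\qquad(t\ge0).
\]
\item[{\rm (ii)}] $Q_\omega^-$ blows up backward in time.
\item[{\rm (iii)}] $Q_\omega^+$ is global and scatters backward in time.
\end{enumerate}
\end{theorem}

Two solutions $\psi$ and $\phi$ agree \emph{up to the symmetries} if, for
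some $\theta_0,t_0\in\R$, either $\psi(t)=e^{i\theta_0}\phi(t+t_0)$ or
$\psi(t)=e^{i\theta_0}\overline\phi(t_0-t)$.

\begin{theorem}[{\cite[Theorem 1.3]{HKW}}]\label{main-class}
Let $\omega\in(0,\omega_*)$, and let $\psi$ be the solution of \eqref{nls}
with data $\psi_0\in\BA_\omega$.
\begin{enumerate}
\item[{\rm (i)}] If $\psi_0\in\BA_{\omega,-}$, then $\psi$ blows up in both
time directions, or $\psi=Q_\omega^-$ up to the symmetries.
\item[{\rm (ii)}] If $\psi_0\in\BA_{\omega,0}$, then
$\psi=e^{i\omega t}Q_\omega$ up to the symmetries.
\item[{\rm (iii)}] If $\psi_0\in\BA_{\omega,+}$, then $\psi$ scatters in both
time directions, or $\psi=Q_\omega^+$ up to the symmetries.
\end{enumerate}
\end{theorem}

The proof in \cite{HKW} relies on the one-pass theorem of Nakanishi and
Schlag \cite{NS}, in the form established in the memoir \cite{AIKN}. It also
uses the modulation equations of a symplectic decomposition, approximate
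solutions of arbitrary order, and an iteration that improves decay rates.

Our proof is built on one inequality (Proposition \ref{prop-vir}). Let $P_R$
be the localized virial momentum and $d$ the distance to the orbit of the
ground state. For a threshold solution that neither blows up nor scatters
forward in time, there is a \emph{fixed} radius $R$ such that
\[
y:=(\operatorname{sgn}\mathcal K)\,P_R\qquad\text{satisfies}\qquad
y'\gtrsim d+d^2\gtrsim|y|+y^2\qquad\text{for all }t\ge0 .
\]
This holds whether the solution is near the ground state or far from it, so
there are no excursions to control. Exponential convergence and the behavior
in the opposite time direction both follow from this differential inequality.
When $\mathcal K>0$, the inequality needs only a lower bound on the $L^4$
norm, not precompactness of the orbit, and a scattering criterion supplies
that bound. Finally, a single contraction for the time-one map gives both the
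existence and the uniqueness of $Q_\omega^\pm$.

\begin{remark}
Besides Theorem \ref{thm-gs} and textbook functional analysis, we quote only
the local Cauchy theory, the dispersive and Strichartz estimates, the radial
Sobolev inequality and the localized virial identity. No result on the
long-time behavior of a nonlinear equation is used.
\end{remark}

\begin{remark}
Several ideas are taken from earlier work.
\begin{enumerate}
\item[(i)] The division into exponential convergence and uniqueness is that
of \cite{DM,DR}. So is the observation that, near the ground state, the error
from localizing the virial is small compared with $d$.
\item[(ii)] Truncated virial weights are due to Ogawa and Tsutsumi \cite{OT}.
We use them as in \cite{DoM}, and they also underlie the one-pass theorem
\cite{NS}. A superlinear differential inequality for $P_R$ is used to prove
blowup in \cite{BHL}.
\item[(iii)] Proposition \ref{prop-scat} is a version of Tao's criterion
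\cite{Tao}. The proof given here uses the smallness of $\omega$.
\item[(iv)] The special solutions are identified with stable manifolds in
\cite{NS}. Yang, Zeng and Zhang \cite{YZZ1,YZZ2} construct them by the
Lyapunov--Perron method for equations with an inverse-square potential. We
apply that method in discrete time, so that the contraction involves no
space-time norms.
\end{enumerate}
\end{remark}

Section \ref{sec-gs} collects what we need about the ground state and its
linearization. Section \ref{sec-vir} proves the virial inequality, and
Section \ref{sec-dyn} draws its consequences for the dynamics. Theorems
\ref{main-sp} and \ref{main-class} are proved in Sections \ref{sec-sp} and
\ref{sec-uni}.

\medskip\noindent\textbf{Notation and standard estimates.}
\begin{enumerate}
\item[(i)] We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$ and
$\langle f,g\rangle:=\operatorname{Re}\int f\overline g\,dx$. The space
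$H:=H^1_{\rm rad}(\R^3;\mathbb C)$ is regarded as a real Hilbert space, with
$\|u\|^2:=\|u\|_2^2+\|\nabla u\|_2^2$.
\item[(ii)] By \cite{Str}, the embedding $H\subset L^p$ is compact for
$2<p<6$, and
\begin{equation}\label{strauss}
|x|^2|u(x)|^2\le C\|u\|_2\|\nabla u\|_2\qquad(u\in H).
\end{equation}
\item[(iii)] Let $W(t):=e^{it(\Delta-1)}$, and let
$X(J):=C_b(J;H)\cap L^2(J;W^{1,6})$ for an interval $J$. Radial solutions
belong to $X(J)$ for every compact $J$ in their interval of existence. For
$t_0\in J$ and radial $f,g$, the Strichartz estimates \cite{KT} give
\begin{equation}\label{stri}
\Big\|W(t-t_0)f+\int_{t_0}^tW(t-s)g(s)\,ds\Big\|_{X(J)}
\le C\big(\|f\|+\|g\|_{L^2(J;W^{1,6/5})}\big).
\end{equation}
By H\"older's inequality,
\begin{equation}\label{holder}
\begin{aligned}
\||u|^2u\|_{W^{1,6/5}}&\le
C\min\big\{\|u\|_6^2\|u\|,\ \|u\|_3^2\|u\|_{W^{1,6}}\big\},\\
\||u|^4u\|_{W^{1,6/5}}&\le C\|u\|_6^4\|u\|_{W^{1,6}} .
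\end{aligned}
\end{equation}
\end{enumerate}

\section{The ground state and its linearized operator}\label{sec-gs}

\subsection{Rescaling}
Substituting $\psi(t,x)=\sqrt\omega\,e^{i\omega t}u(\omega t,\sqrt\omega x)$
turns \eqref{nls} into
\begin{equation}\label{eq}
i\p_tu+\Delta u-u+F(u)=0,\qquad F(u):=|u|^2u+\omega|u|^4u .
\end{equation}
From now on, a \emph{solution} is a radial solution of \eqref{eq}. The
standing wave becomes the stationary solution
$Q:=\omega^{-1/2}Q_\omega(\cdot/\sqrt\omega)$. Scattering means that
$W(-t)u(t)$ converges in $H$. The symmetries are still phase rotation, time
translation and the reversal $u(t)\mapsto\overline u(-t)$.

After division by $\sqrt\omega$, the quantities $\mathcal S_\omega$,
$\mathcal K$ and $m_\omega$ become
\[
S(u):=\tfrac12\|u\|^2-\tfrac14\|u\|_4^4-\tfrac\omega6\|u\|_6^6,\qquad
K(u):=\|\nabla u\|_2^2-\tfrac34\|u\|_4^4-\omega\|u\|_6^6
\]
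and $m:=S(Q)$. The threshold set becomes
$\cB:=\{u\in H\colon S(u)=m,\ \|u\|_2=\|Q\|_2\}$, which splits into $\cB_+$,
$\cB_0$, $\cB_-$ according to the sign of $K$. By Theorem \ref{thm-gs},
$\cB_0=\mathcal O(Q)$. This set consists of stationary solutions, so no other
solution meets it. Hence $\cB_+$ and $\cB_-$ are invariant under the flow. We
put
\[
d(u):=\min_{\theta\in\R}\|u-e^{i\theta}Q\|
\]
and
\begin{equation}\label{defI}
I(u):=S(u)-\tfrac13K(u)
=\tfrac16\|u\|^2+\tfrac13\|u\|_2^2+\tfrac\omega6\|u\|_6^6 .
\end{equation}
Since $m=I(Q)$ and $Q\to U$ in $H$, there is a constant $D$, independent of
small $\omega$, with $6m<D^2$. By \eqref{defI},
\begin{equation}\label{bound}
\|u\|<D\qquad(u\in\cB_+).
\end{equation}

We decrease $\omega_*$ only in Lemmas \ref{lem-var} and \ref{lem-coer} and in
Proposition \ref{prop-scat}. Unless stated otherwise, constants may depend on
$\omega$.

\begin{lemma}\label{lem-var}
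{\rm (i)} If $u\in H\setminus\{0\}$ and $K(u)\le0$, then $I(u)\ge m$.

{\rm (ii)} On the ball $\{\|u\|\le D\}$ of $H$, the functional $K$ is weakly
lower semicontinuous and satisfies
$K(u)\ge\frac12\|\nabla u\|_2^2-\frac34\|u\|_4^4$.
\end{lemma}

\begin{proof}
(i) Since $K(\lambda u)>0$ for small $\lambda>0$, we have $K(\lambda u)=0$
for some $\lambda\in(0,1]$. Then $m\le S(\lambda u)=I(\lambda u)\le I(u)$.

(ii) For small $\omega$, Sobolev's inequality gives
$30\omega\|u\|_6^4\|v\|_6^2\le\|\nabla v\|_2^2$ whenever $\|u\|\le D$ and
$v\in H$. Taking $v=u$ yields the lower bound. The same inequality shows that
$\|\nabla u\|_2^2-\omega\|u\|_6^6$ has a nonnegative second derivative on the
ball. This functional is therefore convex and continuous there, hence weakly
lower semicontinuous. The term $\|u\|_4^4$ is weakly continuous on the ball.
\end{proof}

\subsection{The linearized operator}
For $v=v_1+iv_2$ with $v_1,v_2$ real, let $Lv:=L_+v_1+iL_-v_2$, where
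\[
L_+:=-\Delta+1-3Q^2-5\omega Q^4,\qquad L_-:=-\Delta+1-Q^2-\omega Q^4 .
\]
We use the notation
\[
B(v,w):=\langle Lv,w\rangle=S''(Q)(v,w),\qquad \ell:=K'(Q),\qquad
[v]:=\min_{s\in\R}\|v-s\,iQ\| .
\]
By the compact embedding, $B(v,v)-\|v\|^2$ is sequentially weakly continuous
on $H$. Since $L_-Q=0$ and $Q>0$, zero is the lowest eigenvalue of $L_-$, and
it is simple. It is isolated because the essential spectrum is $[1,\infty)$.

Let $\Lambda Q:=\frac32Q+x\cdot\nabla Q\in H$. The equation for $Q$ gives
$L_+Q=-2Q^3-4\omega Q^5$ and $L_+(x\cdot\nabla Q)=-2\Delta Q$. Hence
$L_+\Lambda Q=-2\Delta Q-3Q^3-6\omega Q^5=K'(Q)$. Using also $K(Q)=0$, we get
\begin{equation}\label{Lambda}
\ell(v)=B(\Lambda Q,v),\qquad
\ell(\Lambda Q)=-\tfrac34\|Q\|_4^4-4\omega\|Q\|_6^6<0,\qquad
\langle\Lambda Q,Q\rangle=0 .
\end{equation}
The next two lemmas are of a classical kind (compare \cite{Wei,Gri,DM}). We
include their proofs.

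\begin{lemma}\label{lem-coer}
We have $[v]^2\le C\big(|B(v,v)|+\ell(v)^2\big)$ for all $v\in H$.
\end{lemma}

\begin{proof}
The operator $-\Delta+1-3U^2\colon H^1_{\rm rad}\to H^{-1}_{\rm rad}$ is an
injective compact perturbation of an isomorphism, so it is invertible. It is
the limit of $L_+$ in operator norm as $\omega\to0$. Thus, for small
$\omega$, the kernel of $L$ in $H$ is $\R\,iQ$.

Since $\ell\neq0$, the set $\{K=0\}$ is a smooth hypersurface near $Q$, with
tangent space $\ker\ell$. The point $Q$ minimizes $S$ on it and $S'(Q)=0$, so
$B\ge0$ on $\ker\ell$. Suppose that $\ell(v)=0$ and $B(v,v)\le0$. By the
Cauchy--Schwarz inequality, $B(v,\cdot)$ vanishes on $\ker\ell$. By
\eqref{Lambda}, it also vanishes at $\Lambda Q\notin\ker\ell$. Hence $Lv=0$,
that is, $v\in\R\,iQ$.

Neither side of the claimed inequality changes when we add a multiple of $iQ$
to $v$. So if it fails, there are unit vectors $v_n$, orthogonal to $iQ$ in
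$H$, with $B(v_n,v_n)\to0$ and $\ell(v_n)\to0$. Any weak limit point $v$ is
orthogonal to $iQ$ and satisfies $\ell(v)=0$ and $B(v,v)\le0$, so $v=0$. But
then $B(v_n,v_n)=\|v_n\|^2+o(1)\to1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem-eig}
There are $\kappa>0$ and $Y\in H\cap H^2$ such that $-iLY=-\kappa Y$,
$-iL\oY=\kappa\oY$ and
\[
\ell(Y)=\ell(\oY)=1,\qquad B(Y,Y)=B(\oY,\oY)=0,\qquad B(Y,\oY)\ne0 .
\]
\end{lemma}

\begin{proof}
Let $V$ be the space of real radial $L^2$ functions orthogonal to $Q$. On
$V$, the operator $L_-$ has a bounded positive inverse $G$, with values in
$H^2$. For $f\in V\cap H$, the Cauchy--Schwarz inequality for the form of
$L_-$ gives
\[
\|f\|_2^2=\langle L_-Gf,f\rangle\le\langle Gf,f\rangle^{1/2}\|f\| .
\]
Hence $B(f,f)\ge\|f\|^2-C\|f\|$ on the closed convex set
$\{f\in V\cap H\colon\langle Gf,f\rangle\le1\}$. By weak lower
semicontinuity, $B(f,f)$ attains its minimum on this set at some $f$. The set
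contains a nonzero multiple of $\Lambda Q$, so by \eqref{Lambda} the minimum
is a negative number $-\kappa^2$.

By homogeneity, $B(g,g)+\kappa^2\langle Gg,g\rangle\ge0$ for all
$g\in V\cap H$, with equality at $f$. Therefore $L_+f+\kappa^2Gf\in\R Q$. It
follows that $f,L_+f\in H^2$ and $L_-L_+f=-\kappa^2f$. Thus
$Y:=f+i\kappa^{-1}L_+f$ satisfies $-iLY=-\kappa Y$. Taking complex conjugates
gives $-iL\oY=\kappa\oY$. Moreover $B(Y,Y)=\langle-i\kappa Y,Y\rangle=0$, and
likewise $B(\oY,\oY)=0$.

The vectors $Y$, $\oY$, $iQ$ are linearly independent over $\R$, being
eigenvectors of $-iL$ with distinct eigenvalues. Lemma \ref{lem-coer} now
shows that $\ell(Y)\ne0$. Multiplying $Y$ by a real number, we arrange that
$\ell(Y)=\ell(\oY)=1$. Applied to $Y-\oY$, the same lemma gives
$B(Y,\oY)\ne0$.
\end{proof}

\subsection{The flow near the ground state}
The real-linear operator $-iL$ is a bounded perturbation of $i(\Delta-1)$ on
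$H$, so it generates a group $A(t)$ on $H$. This group preserves $B$. Indeed,
$\frac{d}{dt}B(v,v)=2\langle Lv,-iLv\rangle=0$ along its orbits in $H^3$, and
the general case follows by density.

\begin{lemma}\label{lem-flow}
For $u(0)$ in a neighborhood of $Q$ in $H$, the solution exists on $[0,2]$.
The map $u(0)\mapsto u\in C([0,2];H)$ is smooth, and its derivative at $Q$ is
$v\mapsto A(\cdot)v$. In particular, if $\|u(0)-e^{i\theta}Q\|$ is small,
then
\begin{equation}\label{lip}
\|u(t)-e^{i\theta}Q\|\le C\|u(0)-e^{i\theta}Q\|\qquad(0\le t\le2).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{stri} and the multilinear form of \eqref{holder}, the map
\[
(u_0,u)\longmapsto u-W(t)u_0-i\int_0^tW(t-s)F(u(s))\,ds
\]
is a continuous real polynomial from $H\times X([0,\tau])$ to $X([0,\tau])$.
It vanishes at $(Q,Q)$. Since $\|F'(Q)v\|_{W^{1,6/5}}\le C\|v\|$, its
derivative in $u$ at that point is the identity plus an operator of norm
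$O(\tau^{1/2})$. For small $\tau$, the implicit function theorem proves the
assertions on $[0,\tau]$. Finitely many compositions extend them to $[0,2]$,
and \eqref{lip} follows by phase invariance.
\end{proof}

\section{Localized virial inequality}\label{sec-vir}
Fix a smooth function $\chi\colon[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$
and to $0$ on $[2,\infty)$. For $R\ge1$ and $r=|x|$, let $\chi_R:=\chi(r/R)$.
Define the radial weight $\phi_R$ by $\phi_R''=\chi_R^2$ and
$\phi_R(0)=\phi_R'(0)=0$. Then $\phi_R=r^2/2$ for $r\le R$, and
\[
|\nabla\phi_R|\le2R,\qquad 0\le\Delta\phi_R\le3,\qquad
|\Delta^2\phi_R|\le CR^{-2}.
\]
Set
\begin{align*}
P_R(u)&:=\tfrac12\operatorname{Im}\int\overline u\,
\nabla\phi_R\cdot\nabla u\,dx,\\
K_R(u)&:=\int\Big\{\chi_R^2|\nabla u|^2-\tfrac14(\Delta^2\phi_R)|u|^2
-\tfrac13(\Delta\phi_R)\big(\tfrac34|u|^4+\omega|u|^6\big)\Big\}dx .
\end{align*}
For radial solutions, the localized virial identity (see \cite{OT,DoM}) reads
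\begin{equation}\label{virial}
\frac{d}{dt}P_R(u(t))=K_R(u(t)).
\end{equation}
Applying it to the stationary solution gives $K_R(Q)=0$ for every $R$.

The following estimate takes the place of the one-pass theorem. It concerns
functions, not solutions.

\begin{proposition}\label{prop-vir}
For every $\varepsilon>0$ there are $R\ge1$ and $c>0$ such that
\begin{align*}
-K_R(u)&\ge c\big(d(u)+d(u)^2\big)&&\text{for all }u\in\cB_-,\\
K_R(u)&\ge c\big(d(u)+d(u)^2\big)&&\text{for all }u\in\cB_+
\text{ with }\|u\|_4\ge\varepsilon .
\end{align*}
\end{proposition}

We first compare $K_R$ with $K$.

\begin{lemma}\label{lem-comp}
For $u\in\cB$ and $R\ge1$,
\[
K(\chi_Ru)-CR^{-1}\|u\|^2\le K_R(u)\le K(u)+CR^{-1}\|u\|^2 .
\]
\end{lemma}

\begin{proof}
Since $\|u\|_2=\|Q\|_2$, inequality \eqref{strauss} gives
$\int_{r>R}(|u|^4+|u|^6)\,dx\le CR^{-2}\|u\|^2$. Also
$|\nabla\chi_R|\le C/R$. Hence both $K_R(u)$ and $K(\chi_Ru)$ differ by at
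most $CR^{-1}\|u\|^2$ from
\[
\int\chi_R^2|\nabla u|^2dx-\tfrac34\|u\|_4^4-\omega\|u\|_6^6,
\]
and this quantity is at most $K(u)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-vir}]
Suppose that the assertion fails for $R=n$ and $c=1/n$, for every
$n\in\mathbb N$. Along a subsequence, we obtain a fixed sign $\sigma$ and
functions $u_n\in\cB$ such that, with $d_n:=d(u_n)>0$,
\begin{equation}\label{contra}
\sigma K(u_n)>0,\qquad \sigma K_n(u_n)<(d_n+d_n^2)/n .
\end{equation}
If $\sigma=+$, we also have $\|u_n\|_4\ge\varepsilon$.

\smallskip\noindent\textbf{(Step 1).} We show that $d_n\to0$. Since
$\|u_n\|\ge\|Q\|_2$, we have $d_n+d_n^2\le C\|u_n\|^2$. For either sign,
\eqref{contra} and Lemma \ref{lem-comp} then give
\begin{equation}\label{two}
K(u_n)\ge-Cn^{-1}\|u_n\|^2,\qquad K(\chi_nu_n)\le Cn^{-1}\|u_n\|^2 .
\end{equation}
By \eqref{defI} and the first of these inequalities,
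\[
\|u_n\|^2\le6I(u_n)=6m-2K(u_n)\le6m+Cn^{-1}\|u_n\|^2 .
\]
Thus $\limsup\|u_n\|^2\le6m<D^2$ and $\limsup I(u_n)\le m$. Since
$\|\chi_nu_n\|\le(1+C/n)\|u_n\|$, both $u_n$ and $\chi_nu_n$ have norm less
than $D$ for large $n$. After passing to a subsequence, they converge weakly
in $H$ to the same limit $u$. Lemma \ref{lem-var} (ii) and the second
inequality in \eqref{two} give $K(u)\le0$.

The norms $\|u_n\|_4$ are bounded away from zero. For $\sigma=+$ this is
assumed. For $\sigma=-$, Lemma \ref{lem-var} (ii) and the
Gagliardo--Nirenberg inequality give
\[
0<\tfrac12\|\nabla u_n\|_2^2\le\tfrac34\|u_n\|_4^4\le C\|\nabla u_n\|_2^3,
\]
which bounds $\|\nabla u_n\|_2$, and then $\|u_n\|_4$, from below. By the
compact embedding, $u\ne0$.

Lemma \ref{lem-var} (i) now gives $I(u)\ge m\ge\limsup I(u_n)$. Each of the
three terms on the right of \eqref{defI} is weakly lower semicontinuous, so
$\|u_n\|\to\|u\|$ and $u_n\to u$ in $H$. Consequently $u\in\cB$ and $I(u)=m$,
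so that $K(u)=0$. Hence $u\in\mathcal O(Q)$ and $d_n\to0$.

\smallskip\noindent\textbf{(Step 2).} After a phase rotation, $Q$ is a point
of $\mathcal O(Q)$ nearest to $u_n$. Then $u_n=Q+d_nv_n$, where $v_n$ is a
unit vector orthogonal to $iQ$ in $H$. In particular $[v_n]=1$. From
\[
0=S(u_n)-S(Q)=\tfrac12d_n^2B(v_n,v_n)+O(d_n^3)
\]
we get $B(v_n,v_n)\to0$.

The coefficients of $K_n$ are bounded uniformly in $n$ and agree with those
of $K$ for $r\le n$. Therefore $K_n''$ is bounded near $Q$ uniformly in $n$,
and $K_n'(Q)\to\ell$ in the dual norm of $H$. Since $K_n(Q)=K(Q)=0$, it
follows that
\[
K(u_n)=d_n\big(\ell(v_n)+o(1)\big),\qquad
K_n(u_n)=d_n\big(\ell(v_n)+o(1)\big).
\]
The first inequality in \eqref{contra} gives $\liminf\sigma\ell(v_n)\ge0$,
and the second gives $\limsup\sigma\ell(v_n)\le0$. Thus $\ell(v_n)\to0$.
Lemma \ref{lem-coer} yields $[v_n]\to0$, a contradiction.
\end{proof}

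\section{Analysis on $\cB_-$ and $\cB_+$}\label{sec-dyn}
We say that a solution in $\cB_-$ \emph{persists forward} if it is defined on
$[0,\infty)$. A solution in $\cB_+$ \emph{persists forward} if it is defined
on $[0,\infty)$ and $\inf_{t\ge0}\|u(t)\|_4>0$. In both cases, $u$
\emph{persists backward} if $\overline u(-t)$ persists forward.

\subsection{Exponential convergence to the ground state}

\begin{proposition}\label{prop-conv}
Let $u$ be a solution in $\cB_+\cup\cB_-$ that persists forward.
\begin{enumerate}
\item[{\rm (i)}] There are $\theta\in\R$ and $C,\gamma>0$ such that
$\|u(t)-e^{i\theta}Q\|\le Ce^{-\gamma t}$ for all $t\ge0$.
\item[{\rm (ii)}] The solution $u$ does not persist backward.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{(Step 1).} If $w=Q+v$, then
$\operatorname{Im}(\overline w\nabla w)
=\operatorname{Im}(\overline w\nabla v+\overline v\nabla Q)$. By the
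Cauchy--Schwarz inequality and phase invariance,
\[
|P_R(w)|\le R\big(\|Q\|_2+\|\nabla Q\|_2\big)d(w)\qquad(w\in\cB).
\]
Let $\sigma$ be the sign of $K(u)$. Since $u$ persists forward, we can choose
$R$ and $c$ so that the inequality of Proposition \ref{prop-vir} holds for
all $u(t)$ with $t\ge0$. By \eqref{virial}, the function
$y(t):=\sigma P_R(u(t))$ satisfies
\begin{equation}\label{ode}
y'\ge c\big(d(u)+d(u)^2\big)\ge\gamma\big(|y|+y^2\big)
\qquad\text{on }[0,\infty)
\end{equation}
for some $\gamma>0$. It is strictly increasing, because $d(u)>0$. If $y$ were
nonnegative at some time, it would be positive afterwards, and
$y'\ge\gamma y^2$ would make it infinite in finite time. Hence
\begin{equation}\label{neg}
y(t)<0\qquad(t\ge0).
\end{equation}

If $u$ also persisted backward, the same $R$ could be chosen for $u(t)$ and
for $\overline u(-t)$. Since $P_R(\overline w)=-P_R(w)$, inequality
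\eqref{neg} for these two solutions would give both $y(0)<0$ and $y(0)>0$.
This proves (ii).

\smallskip\noindent\textbf{(Step 2).} By \eqref{ode} and \eqref{neg}, we have
$|y|'\le-\gamma|y|$, and so
\[
c\int_t^\infty d(u(s))\,ds\le|y(t)|\le|y(0)|e^{-\gamma t}.
\]
For each $n$, there is thus $s_n\in[n,n+1]$ with
$d(u(s_n))\le Ce^{-\gamma n}$. For large $n$, we apply \eqref{lip} from time
$s_n$ and find $\theta_n$ such that
\[
\|u(t)-e^{i\theta_n}Q\|\le Ce^{-\gamma n}\qquad(n+1\le t\le n+2).
\]
Comparing two consecutive estimates at $t=n+2$ gives
$|e^{i\theta_{n+1}}-e^{i\theta_n}|\le Ce^{-\gamma n}$. Hence
$e^{i\theta_n}=e^{i\theta}+O(e^{-\gamma n})$ for some $\theta$, and (i)
follows.
\end{proof}

\subsection{Scattering criterion}
A solution in $\cB_-$ that does not persist forward blows up forward, by
definition. The corresponding statement for $\cB_+$ is the following.

\begin{proposition}\label{prop-scat}
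Every solution in $\cB_+$ is global. If it does not persist forward, then it
scatters forward in time.
\end{proposition}

\begin{proof}
By \eqref{bound}, $\|u(t)\|<D$. The constants in Steps 1 and 4 depend only on
$D$, and not on $\omega$ or $u$. Note that if
$F(u)\in L^2([t_0,T);W^{1,6/5})$, where $T\le\infty$, then by Duhamel's
formula and \eqref{stri}, $W(-t)u(t)$ converges in $H$ as $t\to T$.

\smallskip\noindent\textbf{(Step 1).} On a compact interval $J$ of existence,
\eqref{stri} and \eqref{holder} give
\[
\|u\|_{X(J)}+\|F(u)\|_{L^2(J;W^{1,6/5})}
\le C\big(1+|J|^{1/2}+\omega\|u\|_{X(J)}\big).
\]
For small $\omega$, the last term is absorbed on the left. So $u(t)$ would
have a limit in $H$ at a finite endpoint of its maximal interval, and could
be continued past it. Thus $u$ is global.

\smallskip\noindent\textbf{(Step 2).} Assume that $u$ does not persist
forward. Since $\|u(t)\|_4$ is continuous and positive, there are
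$t_n\to\infty$ with $\|u(t_n)\|_4\to0$. We claim that
\begin{equation}\label{past}
\|F(u(t_n-s))\|_1\to0\qquad\text{for each fixed }s\ge0 .
\end{equation}
For each $R\ge1$, we have $\int\chi_R|u(t_n)|^2dx\to0$ and
\[
\Big|\frac d{dt}\int\chi_R|u|^2dx\Big|
=\Big|2\operatorname{Im}\int\overline u\,\nabla\chi_R\cdot\nabla u\,dx\Big|
\le\frac CR .
\]
So any weak limit point $w$ of $u(t_n-s)$ satisfies
$\int\chi_R|w|^2dx\le Cs/R$ for all $R$, which forces $w=0$. By the compact
embedding, $u(t_n-s)\to0$ in $L^3\cap L^5$. This proves \eqref{past}.

\smallskip\noindent\textbf{(Step 3).} We claim that
\begin{equation}\label{free}
\sup_{\tau\ge0}\|W(\tau)u(t_n)\|_3\to0 .
\end{equation}
Take any sequence $\tau_n\ge0$ and any Schwartz function $\varphi$. By
Duhamel's formula and the dispersive bound
$\|W(t)\varphi\|_\infty\le C_\varphi(1+|t|)^{-3/2}$,
\[
|\langle W(\tau_n)u(t_n),\varphi\rangle|
\le|\langle W(\tau_n+t_n)u(0),\varphi\rangle|
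+C_\varphi\int_0^{t_n}\frac{\|F(u(t_n-s))\|_1}{(1+s)^{3/2}}\,ds .
\]
The first term tends to zero, since free solutions converge weakly to zero.
The second tends to zero by \eqref{past} and dominated convergence, because
$\|F(u(t))\|_1$ is bounded. Hence $W(\tau_n)u(t_n)\to0$ weakly in $H$, and so
strongly in $L^3$. As $\tau_n$ was arbitrary, \eqref{free} holds.

\smallskip\noindent\textbf{(Step 4).} Fix $n$ such that the supremum in
\eqref{free} is at most $\sqrt\omega/4$. Let $J=[t_n,T]$ be an interval on
which $\|u(t)\|_3\le\sqrt\omega$. By \eqref{stri} and \eqref{holder},
\[
\|u-W(t-t_n)u(t_n)\|_{X(J)}\le C\|F(u)\|_{L^2(J;W^{1,6/5})}
\le C\omega\|u\|_{X(J)} .
\]
For small $\omega$, this gives first $\|u\|_{X(J)}\le C$, and then
\[
\|u(t)\|_3\le\tfrac14\sqrt\omega+C\omega\le\tfrac12\sqrt\omega
\qquad(t\in J).
\]
By continuity, these bounds hold for every $T>t_n$. Therefore
$F(u)\in L^2([t_n,\infty);W^{1,6/5})$, and $u$ scatters forward.
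\end{proof}

\section{Construction of special solutions}\label{sec-sp}
With $\kappa$ and $Y$ as in Lemma \ref{lem-eig}, put
\[
A:=A(1),\qquad\mu:=e^{-\kappa},\qquad
\alpha(v):=\frac{B(v,\oY)}{B(Y,\oY)},\qquad\Pi v:=\alpha(v)Y .
\]
Then $AY=\mu Y$, $A\oY=\mu^{-1}\oY$ and $A(iQ)=iQ$. Since $A$ preserves $B$,
the projection $\Pi$ satisfies $\Pi A=A\Pi=\mu\Pi$. The next proposition says
that $\alpha$ is a coordinate on the solutions converging exponentially to
$Q$.

\begin{proposition}\label{prop-stable}
For each $\rho\in[\mu,1)$ there is $\delta>0$ such that the solutions on
$[0,\infty)$ satisfying
\begin{equation}\label{small}
\|u(n)-Q\|\le\delta\rho^n\qquad(n=0,1,2,\dots)
\end{equation}
have the following properties.
\begin{enumerate}
\item[{\rm (i)}] Such a solution is determined by the number
$a:=\alpha(u(0)-Q)$, and every $a$ sufficiently close to zero occurs.
\item[{\rm (ii)}] $\operatorname{sgn}K(u(0))=\operatorname{sgn}a$.
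\end{enumerate}
\end{proposition}

The proof needs one bound on the linear flow. A general theory of such bounds
is developed in \cite{LZ}; here a direct argument is available.

\begin{lemma}\label{lem-growth}
We have $\|A^{-n}(1-\Pi)\|_{H\to H}\le C(1+n)$ for all $n\ge0$.
\end{lemma}

\begin{proof}
Let $\alpha(z)=0$ and $w:=z-\ell(z)\oY$. Then $\ell(w)=0$ and
$B(w,w)=B(z,z)$, so Lemma \ref{lem-coer} gives $[w]\le C|B(z,z)|^{1/2}$.
Moreover $\ell(z)B(\oY,Y)=B(z,Y)-B(w,Y)$ and $|B(w,Y)|\le C[w]$. Hence
\[
[z]\le C\big(|B(z,z)|^{1/2}+|B(z,Y)|\big).
\]
The vectors $z_n:=A^{-n}z$ satisfy $\alpha(z_n)=0$, $B(z_n,z_n)=B(z,z)$ and
$B(z_n,Y)=\mu^nB(z,Y)$. Applying the last inequality to them, we obtain
$[z_n]\le C\|z\|$. Since $A^{-1}-1$ annihilates $iQ$, it follows that
$\|z_{n+1}-z_n\|\le C[z_n]\le C\|z\|$. Summing over $n$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-stable}]
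\textbf{(Step 1).} By Lemma \ref{lem-flow}, the time-one map near $Q$ has the
form $Q+v\mapsto Q+Av+N(v)$, where $N(0)=0$ and
\[
\|N(v)-N(w)\|\le C(\|v\|+\|w\|)\|v-w\| .
\]
For a sequence $\bv=(v_n)_{n\ge0}$ in $H$, let
$|\bv|:=\sup_n\rho^{-n}\|v_n\|$. For small $\delta$, setting $v_n=u(n)-Q$
identifies the solutions satisfying \eqref{small} with the sequences such
that $|\bv|\le\delta$ and
\begin{equation}\label{rec}
v_{n+1}=Av_n+N(v_n).
\end{equation}
On the ball $|\bv|\le\delta$, define
\[
(\mathcal N\bv)_n:=\sum_{0\le k<n}\mu^{n-1-k}\Pi N(v_k)
-\sum_{k\ge n}A^{n-1-k}(1-\Pi)N(v_k).
\]
Because $\mu\le\rho<1$, we have
\[
\sum_{0\le k<n}\mu^{n-1-k}\rho^{2k}+\sum_{k\ge n}(k-n+2)\rho^{2k}
\le C_\rho\rho^n .
\]
Together with Lemma \ref{lem-growth}, this gives
\begin{equation}\label{contr}
|\mathcal N\bv-\mathcal N\bw|\le C_\rho(|\bv|+|\bw|)\,|\bv-\bw| ,
\qquad\mathcal N0=0 .
\end{equation}

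\smallskip\noindent\textbf{(Step 2).} We claim that a sequence in the ball
satisfies \eqref{rec} and $\alpha(v_0)=a$ if and only if
\begin{equation}\label{fix}
v_n=a\mu^nY+(\mathcal N\bv)_n\qquad(n\ge0).
\end{equation}
By definition, $(\mathcal N\bv)_{n+1}=A(\mathcal N\bv)_n+N(v_n)$ and
$\Pi(\mathcal N\bv)_0=0$. So \eqref{fix} implies \eqref{rec} and
$\alpha(v_0)=a$. Conversely, these two conditions imply that
$\bw:=\bv-\mathcal N\bv$ satisfies $w_n=A^nw_0$ and $\Pi w_0=aY$. By Lemma
\ref{lem-growth},
\[
\|(1-\Pi)w_0\|=\|A^{-n}(1-\Pi)w_n\|\le C(1+n)\rho^n|\bw|\to0 .
\]
Hence $w_0=aY$, which gives \eqref{fix}.

\smallskip\noindent\textbf{(Step 3).} By \eqref{contr}, for small $\delta$
the map $\mathcal N$ has Lipschitz constant at most $1/2$ on the ball. Then
\eqref{fix} has at most one solution in the ball. By the contraction
principle, it has one whenever $|a|\,\|Y\|\le\delta/2$. This proves (i).

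Any solution of \eqref{fix} in the ball satisfies $|\bv|\le2|a|\,\|Y\|$.
Hence $v_0=aY+O(a^2)$ by \eqref{contr}, and
\[
K(Q+v_0)=\ell(v_0)+O(\|v_0\|^2)=a+O(a^2),
\]
with constants independent of $\delta$. Since $|a|=|\alpha(v_0)|\le C\delta$,
(ii) follows after decreasing $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-sp}]
Apply Proposition \ref{prop-stable} with $\rho=\mu$. Let $u^\pm$ be the
maximal solutions corresponding to $a=\pm a_0$, where $a_0>0$ is small. By
\eqref{small} and \eqref{lip},
\begin{equation}\label{decay}
\|u^\pm(t)-Q\|\le Ce^{-\kappa t}\qquad(t\ge0).
\end{equation}
The conservation laws then give $u^\pm(t)\in\cB$, and Proposition
\ref{prop-stable} (ii) gives $u^\pm(t)\in\cB_\pm$.

By \eqref{decay}, both solutions persist forward. By Proposition
\ref{prop-conv} (ii), neither persists backward. Thus $u^-$ blows up backward
in time. By Proposition \ref{prop-scat} and time reversal, $u^+$ is global
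and scatters backward in time. The functions
\[
Q_\omega^\pm(t,x):=\sqrt\omega\,e^{i\omega t}u^\pm(\omega t,\sqrt\omega x)
\]
therefore have all the required properties. The rate is
$e_\omega=\omega\kappa$, the unstable eigenvalue of the linearization at
$Q_\omega$.
\end{proof}

\section{Uniqueness and proof of Theorem \ref{main-class}}\label{sec-uni}

\begin{proposition}\label{prop-uni}
Let $\sigma\in\{+,-\}$, and let $u$ be a solution in $\cB_\sigma$ that
persists forward. Then $u(t)=e^{i\theta}u^\sigma(t+t_0)$ for some
$\theta,t_0\in\R$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop-conv} (i), after a phase rotation we have
$\|u(t)-Q\|\le C\rho^t$ for some $\rho\in[\mu,1)$. By \eqref{decay}, the same
bound holds for $u^\sigma$. Hence there is $T$ such that $u(t+\cdot)$ and
$u^\sigma(t+\cdot)$ satisfy \eqref{small} for every $t\ge T$.

The functions $\alpha(u(t)-Q)$ and $\alpha(u^\sigma(t)-Q)$ are continuous and
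tend to zero as $t\to\infty$. By Proposition \ref{prop-stable} (ii), both
have the strict sign $\sigma$ on $[T,\infty)$. The intermediate value theorem
gives $t_1,t_2\ge T$ with
\[
\alpha(u(t_1)-Q)=\alpha(u^\sigma(t_2)-Q).
\]
Proposition \ref{prop-stable} (i) shows that $u(t_1)=u^\sigma(t_2)$.
Uniqueness for the Cauchy problem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-class}]
Let $u$ be the solution of \eqref{eq} that corresponds to $\psi$. Part (ii)
follows from $\cB_0=\mathcal O(Q)$.

Suppose that $u(0)\in\cB_\sigma$ with $\sigma\in\{+,-\}$. If $u$ persists in
one of the two time directions, we apply Proposition \ref{prop-uni} to $u(t)$
or to $\overline u(-t)$, and find that $\psi=Q_\omega^\sigma$ up to the
symmetries. Otherwise $u$ persists in neither direction. For $\sigma=-$, this
means that $u$ blows up in both directions. For $\sigma=+$, Proposition
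\ref{prop-scat}, applied to $u(t)$ and to $\overline u(-t)$, shows that $u$
scatters in both directions. This proves (i) and (iii).
\end{proof}

\end{document}
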